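\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tot}{{\textstyle\int}F}

\title{Nice Labellings and Street Fibrations:\\
A Counterexample of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An event structure has degree at most $d$ if no configuration enables more
than $d$ events. Rozoy and Thiagarajan conjectured that finitely many labels
then suffice to distinguish any two events that are enabled together. The
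conjecture is true in degree two and false in general. In this paper we settle
the case of degree three, for which there were partial positive results.

Our first contribution is a counterexample of degree three. It has binary
conflict, no three of its events are concurrent, and every event has at most
two immediate causes. We also prove the conjecture, in every degree, when
events have at most one immediate cause. This determines exactly which bounds
on these three parameters guarantee a finite labelling.

Our second contribution is that the counterexample withstands symmetry. We let
events be replaced by symmetric copies along a Street fibration, in the sense
of Paquet and Winskel, and ask only that concurrent copies have different
labels. Finitely many labels still do not suffice. Consequently no system with
finitely many sequential components is hereditary history-preserving bisimilar
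to our example.
\end{abstract}

\section{Introduction}

An event structure \cite{NPW} records which events of a computation cause one
another and which may occur together. Its events are occurrences of actions,
but the actions themselves are not part of the data. To present an event
structure by traces, or by a deterministic concurrent automaton, one must first
supply them. This means labelling the events so that two events enabled in the
same state never have the same label. Such a labelling is called \emph{nice}.

A nice labelling needs at least as many labels as the \emph{degree}, the
largest number of events enabled at once. The nice labelling conjecture of
Rozoy and Thiagarajan \cite{RT} states that finite degree is enough for a
finite nice labelling to exist.

In this paper we find the degree at which the conjecture starts to fail
(\S\ref{sub:problem}). We also show that the failure cannot be repaired by symmetry
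(\S\ref{sub:symmetry}).

\subsection{The problem of degree three}
\label{sub:problem}

Assous, Bouchitt\'e, Charretton and Rozoy \cite{ABCR} proved that two labels
suffice in degree two. They also observed that the conflict-free case follows
from Dilworth's theorem. Santocanale \cite{San} then studied degree three. He
bounded the number of labels by a linear function of the height, and proved
that three labels suffice when the causal order is a tree.

Chepoi \cite{Che} disproved the general conjecture by an example of degree
five, built from Burling's triangle-free graphs of large chromatic number
\cite{Bur}. A positive theorem in dimension two (no three concurrent events)
was stated by Chepoi and Hagen \cite{CH} and later amended in a corrigendum.
Davies and Petyt \cite{DP} have recently constructed CAT(0) square complexes
that embed in no finite product of trees, so we claim no novelty for dimension
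two as such. To our knowledge degree three has remained open. See \cite{CC} for
a broader account of the conjecture.

We show that the conjecture fails in degree three (Theorem~\ref{thm:main}).
The difficulty is one of room. Burling's argument makes a long sequence of
choices, and must be able to return to many events created along the way. A
binary choice already uses two of the three available places. We therefore
arrange the waiting events in a causal chain, which uses only one place however
long it is. No choice is offered at the moments when this chain splits in two.

Events in our example have up to two immediate causes. This is necessary, since
we prove that tree-like event structures of any finite degree have finite nice
labellings (Theorem~\ref{thm:tree}).

\subsection{Labellings up to symmetry}
\label{sub:symmetry}

Our treatment of symmetry comes from the work of Paquet and Winskel on concurrent games
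\cite{PW}. They describe a map of event structures by the way it lifts
inclusions of configurations. Lifts are required to be unique only up to
symmetry, so that the map is a Street fibration \cite{Street}, and one can pass
between the map and the indexed family of its fibres. Labellings are not
considered in \cite{PW}. Our account of them relates to this idea in two ways.

First, we specify the counterexample by its fibres over a tree. Its degree can
then be read off one fibre at a time.

Second, we replace labellings by \emph{weak colourings}. A weak colouring may
colour a configuration in several ways, provided these can be restricted and
extended along inclusions. Equivalently, one colours the domain of a Street
fibration over the event structure (Theorem~\ref{thm:weak}). This extra freedom
is real: a version of Chepoi's example has no finite colouring, but has a weak
colouring with five colours (Example~\ref{ex:boxes}). Our lower bound uses only
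the lifting properties, and so it excludes weak colourings as well.

The combinatorial core of the lower bound is Burling's doubling argument. We
use it in the style of an on-line colouring game, as developed by Krawczyk and
Walczak \cite{KW}. The stacks that appear in it are close to the description of
Burling graphs by branches of a tree due to Pournajafi and Trotignon \cite{PT}.
What is new is the realization of this game in degree three.

\subsection{Summary of contributions and outline of the paper}

The main results are Theorem~\ref{thm:main}, which gives the counterexample,
and Theorem~\ref{thm:classification}, which characterizes the bounds on degree,
dimension and immediate causes under which the conjecture holds.

In \S\ref{sec:weak} we define weak colourings and relate them to Street
fibrations and bisimulation. In \S\ref{sec:indexed} we build event structures
from families of posets indexed by a tree. The counterexample is in
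\S\ref{sec:counter}, and \S\ref{sec:class} contains the tree-like case and the
characterization. The proof of Theorem~\ref{thm:main} uses no outside result.

\section*{Preliminaries on event structures}

An \emph{event structure} is a partially ordered set $E$ with a family $\Con$
of finite \emph{consistent} subsets. Each set $[e]=\{e'\mid e'\le e\}$ must be
finite. The family $\Con$ must contain $\varnothing$ and all singletons, be
closed under subsets, and contain $X\cup[e]$ whenever $e\in X\in\Con$. We say
$E$ has \emph{binary conflict} if a finite set is consistent as soon as its
two-element subsets are. This is the setting of the conjecture.

We write $[e)=[e]\setminus\{e\}$. The maximal elements of $[e)$ are the
\emph{immediate causes} of $e$. A \emph{configuration} is a finite, consistent,
down-closed set, and $\C(E)$ is the set of configurations. A configuration $x$
\emph{enables} $e$ if $e\notin x$ and $x\cup\{e\}\in\C(E)$. Two events are
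\emph{concurrent} if they are incomparable and form a consistent set.

The \emph{degree} of $E$ is the supremum of the number of events enabled by a
configuration. Its \emph{dimension} is the supremum of the sizes of consistent
antichains, and its \emph{height} is the supremum of the sizes of chains.

A function $E\to K$ is a \emph{nice labelling} if it is injective on the events
enabled by each configuration. It is a \emph{$K$-colouring} if it takes
different values on concurrent events. Concurrent events $e$ and $f$ are both
enabled by $[e)\cup[f)$, so every nice labelling is a colouring. One can think
of a colouring as an allocation of the events to sequential components, one for
each colour.

\section{Colourings and Street fibrations}
\label{sec:weak}

A colouring gives each configuration exactly one coloured version. We now allow
several, and keep only the ability to move between them along inclusions.

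\begin{definition}
\label{def:weak}
A \emph{weak $K$-colouring} of $E$ is a nonempty set $\Lambda$ of functions
into $K$, each defined on a configuration of $E$, such that every
$\lambda:x\to K$ in $\Lambda$ satisfies:
\begin{itemize}
\item \emph{Separation}: concurrent events of $x$ have different values under
$\lambda$.
\item \emph{Restriction}: if $x\supseteq y\in\C(E)$ then
$\lambda|_y\in\Lambda$.
\item \emph{Extension}: if $x\subseteq y\in\C(E)$ then some $\mu:y\to K$ in
$\Lambda$ extends $\lambda$.
\end{itemize}
\end{definition}

The restrictions of a colouring to all configurations form a weak colouring.
Hence an event structure with no finite weak colouring has no finite nice
labelling.

\subsection{Street covers}

We recall the notions needed to interpret Definition~\ref{def:weak}. A
\emph{map} $\sigma:S\to E$ of event structures is a function that sends
configurations to configurations and is injective on each. A \emph{symmetry} on
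$S$ \cite{Win} is a family of bijections between configurations. It contains
the identities and is closed under composition, inverse, and restriction to
sub-configurations. In addition, a bijection in the family with domain $x$
extends to one with domain $x'$ whenever $x\subseteq x'\in\C(S)$.

\begin{definition}
A \emph{Street cover} of $E$ is a map $\sigma:S\to E$, where $S$ has a symmetry
whose bijections commute with $\sigma$, such that:
\begin{itemize}
\item \emph{Lifts exist}: if $x\in\C(S)$ and $\sigma x\subseteq y\in\C(E)$,
there is $x'\in\C(S)$ with $x\subseteq x'$ and $\sigma x'=y$.
\item \emph{Lifts are essentially unique}: if $x,x'\in\C(S)$ and
$\sigma x=\sigma x'$, the bijection $x\to x'$ commuting with $\sigma$ belongs
to the symmetry.
\end{itemize}
\end{definition}

\begin{remark}
Regard $E$ as a game with trivial symmetry in which all moves belong to
Opponent. The two conditions above are then the pseudo-receptivity of
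\cite{PW}, and their innocence condition is vacuous. By the main theorem of
\cite{PW}, Street covers are therefore the maps that induce Street fibrations
on Scott categories, that is, the weak strategies on this game. We use only the
two conditions as stated.
\end{remark}

The next lemma is the special case we need of the fact, from \cite{PW}, that
pseudo-receptive maps preserve immediate causality between Opponent moves.

\begin{lemma}
\label{lem:rigid}
A Street cover $\sigma:S\to E$ restricts to an order-isomorphism
$x\to\sigma x$ for every $x\in\C(S)$.
\end{lemma}
\begin{proof}
The bijection $x\to\sigma x$ sends down-closed sets to down-closed sets. It
suffices to show that every down-closed $y\subseteq\sigma x$ arises in this
way. Lift $\varnothing\subseteq y$ to a configuration $z$, and then lift
$y\subseteq\sigma x$ to $z\subseteq z'$. Since $\sigma z'=\sigma x$, the
bijection $z'\to x$ belongs to the symmetry. It carries $z$ to a
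sub-configuration of $x$, whose image under $\sigma$ is $y$.
\end{proof}

\subsection{Weak colourings and bisimulation}

A \emph{hereditary history-preserving simulation}, or \emph{hhp-simulation}, of
$E$ by $S$ is a nonempty set $R$ of order-isomorphisms $\theta:x\to z$, with
$x\in\C(E)$ and $z\in\C(S)$. It must be closed under restriction to
sub-configurations of $x$. Whenever $x\subseteq x'\in\C(E)$, it must contain an
extension of $\theta$ with domain $x'$. If the inverses of the members of $R$
also form an hhp-simulation, then $R$ is an \emph{hhp-bisimulation}
\cite{Bed,JNW}.

\begin{theorem}
\label{thm:weak}
The following are equivalent for an event structure $E$ and a set $K$.
\begin{enumerate}
\item[(a)] $E$ has a weak $K$-colouring.
\item[(b)] There is a Street cover $S\to E$ such that $S$ has a $K$-colouring.
\item[(c)] $E$ is hhp-bisimilar to an event structure with a $K$-colouring.
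\item[(d)] $E$ is hhp-simulated by an event structure with a $K$-colouring.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $\Lambda$ be a weak colouring. The events of $S$ are
the members of $\Lambda$ whose domain has the form $[e]$. Such an event
$\lambda$ is sent by $\sigma$ to $e$, and is given the colour $\lambda(e)$.
Order the events by extension of functions, and call a finite set consistent if
its members have a common extension in $\Lambda$. This is an event structure.

For $\lambda:x\to K$ in $\Lambda$ put
$\widehat\lambda=\{\lambda|_{[e]}\mid e\in x\}$. By restriction, this is a
configuration of $S$, and $\sigma$ maps it order-isomorphically onto $x$. Every
configuration $z$ of $S$ has this form. Indeed, if $\mu$ is a common extension
of its members, then $z$ is a down-closed subset of $\widehat\mu$, and so
$z=\widehat{\mu|_{\sigma z}}$. Thus $\sigma$ is a map, and lifts exist by
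extension.

Take as symmetry all bijections between configurations that commute with
$\sigma$. This family is closed under restriction because $\sigma$ is an
order-isomorphism on each configuration. It has the extension property because
lifts exist. Lifts are essentially unique by construction. Finally, two
concurrent events of $S$ lie in some $\widehat\lambda$ and have concurrent
images, so their colours differ by separation.

(b)$\Rightarrow$(c). By Lemma~\ref{lem:rigid}, the bijections $\sigma x\to x$
for $x\in\C(S)$ are order-isomorphisms. They are closed under restriction. They
extend on the side of $E$ because lifts exist, and on the side of $S$ because
$\sigma$ is a map.

(c)$\Rightarrow$(d) is immediate.

(d)$\Rightarrow$(a). Let $R$ be the simulation and $c:S\to K$ the colouring.
Each $\theta\in R$ preserves concurrency, so $\{c\circ\theta\mid\theta\in R\}$
is a weak colouring.
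\end{proof}

Weak colourings can need far fewer colours than colourings, even in finite
degree. The following variant of Chepoi's construction shows this.

\begin{example}
\label{ex:boxes}
Burling \cite{Bur} gave finite families of axis-parallel boxes in three
dimensions whose intersection graphs are triangle-free and have arbitrarily
large chromatic number. Place such families apart from one another in
$\mathbb N^3$. Take three chains of events $c^i_1<c^i_2<\cdots$, for $i=1,2,3$.
For each box $b=\prod_i[l_i,u_i]$ add an event $e_b$ above the $c^i_j$ with
$j\le l_i$. A finite set $X$ is consistent if there is $p\in\mathbb N^3$ with
$j\le p_i$ for all $c^i_j\in X$, and $p\in b$ for all $e_b\in X$.

If a configuration contains or enables $e_b$, then its numbers of events in the
three chains are the coordinates of a point of $b$. No point lies in three
boxes, so the degree is at most five and a configuration contains at most two
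box events. Intersecting boxes give concurrent events, so there is no finite
colouring.

Now colour the chains $1,2,3$, and colour the box events of each configuration
injectively by $4$ and $5$ in all possible ways. This is a weak colouring with
five colours.
\end{example}

\begin{remark}
Neither lifting property is an obstruction on its own. In dimension $n$, each
configuration can be separated with $n$ colours by Dilworth's theorem, and such
functions are closed under restriction. Separation and extension can be
achieved with $\binom{n+1}{2}$ colours, by Felsner's on-line chain partition of
up-growing orders \cite{Fel}. Our lower bound will alternate between the two
properties.
\end{remark}

\section{Event structures indexed by a tree}
\label{sec:indexed}

In this section we assemble an event structure from a family of fibres. As with
the morphisms of the Scott categories in \cite{PW}, passing from one fibre to
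the next consists of a reverse inclusion followed by an inclusion.

Let $T$ be a rooted tree with root $r$. We write $s\le t$ if $s$ lies on the
path from $r$ to $t$. A \emph{subtree} is a nonempty connected set of nodes. It
has a least node, and contains the path between any two of its nodes.

\begin{definition}
\label{def:indexed}
A \emph{$T$-indexed poset} $F$ consists of a finite poset $F_t$, disjoint from
$T$, for each node $t$, such that $F_r=\varnothing$ and:
\begin{itemize}
\item if $t'$ is a child of $t$, then $F_t\cap F_{t'}$ is down-closed in both
$F_t$ and $F_{t'}$, and the two orders agree on it;
\item for each $v\in\bigcup_t F_t$, the set $T_v=\{t\mid v\in F_t\}$ is a
subtree.
\end{itemize}
The least node of $T_v$ is the \emph{birth} of $v$, written $\beta(v)$.
\end{definition}

By the first condition, the poset of elements below $v$ does not change along
an edge of $T_v$. By the second, it is therefore the same in every $F_t$ that
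contains $v$.

\begin{definition}
The \emph{total event structure} $\tot$ has as \emph{base events} the nodes
other than $r$, and as \emph{fibre events} the elements of $\bigcup_tF_t$.
Causality is as follows.
\begin{itemize}
\item Below a base event $t$ lie the base events $s\le t$, and nothing else.
\item Below a fibre event $v$ lie the base events $s\le\beta(v)$ and the
elements below $v$ in $F_{\beta(v)}$.
\end{itemize}
For $y\subseteq F_t$ write $\langle t,y\rangle=\{s\mid r<s\le t\}\cup y$, and
put $P_t=\langle t,F_t\rangle$. A set of events is consistent if it is
contained in some $P_t$.
\end{definition}

\begin{proposition}
\label{prop:total}
$\tot$ is an event structure with binary conflict. Its configurations are the
sets $\langle t,y\rangle$ with $y$ down-closed in $F_t$. The events enabled by
$\langle t,y\rangle$ are the minimal elements of $F_t\setminus y$ and the
children $t'$ of $t$ with $y\subseteq F_{t'}$.
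\end{proposition}
\begin{proof}
If $w\le v$ are fibre events then $w\in F_{\beta(v)}$, so
$\beta(w)\le\beta(v)$. Together with the observation after
Definition~\ref{def:indexed}, this shows that causality is a partial order and
that each $P_t$ is down-closed. The sets $P_t$ are finite and every event lies
in one of them. Hence $\tot$ is an event structure.

For each event $e$, the nodes $t$ with $e\in P_t$ form a subtree. Take finitely
many pairwise consistent events, so that their subtrees meet pairwise. Among
the least nodes of these subtrees choose one, $m$, of greatest depth. Let $U$
be any of the subtrees. It contains a node $t\ge m$. Its least node is an
ancestor of $t$ no deeper than $m$, so $m$ lies on the path between the two and
$m\in U$. Thus all the events lie in $P_m$, and conflict is binary.

If $y$ is down-closed in $F_t$ then $\langle t,y\rangle$ is a down-closed
subset of $P_t$, hence a configuration. Conversely, let $x\subseteq P_u$ be a
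configuration. Its base events are those $s\le t$, for some node $t\le u$. Let
$y$ be its set of fibre events. For $v\in y$ we have $\beta(v)\le t\le u$ and
$v\in F_u$, so $v\in F_t$. Thus $x=\langle t,y\rangle$, and $y$ is down-closed
in $F_t$.

A configuration with one event more than $\langle t,y\rangle$ is therefore
either $\langle t,y\cup\{v\}\rangle$, with $v$ minimal in $F_t\setminus y$, or
$\langle t',y\rangle$, with $t'$ a child of $t$ and $y$ a down-closed subset of
$F_{t'}$. In the second case $y\subseteq F_{t'}$ is enough, by the first
condition of Definition~\ref{def:indexed}.
\end{proof}

\begin{corollary}
\label{cor:degree}
The degree of $\tot$ is at most the supremum, over all nodes $t$, of the number
of children of $t$ plus the size of a largest antichain in $F_t$.
\end{corollary}

\begin{remark}
The projection $\langle t,y\rangle\mapsto t$ is a fibration of posets
$\C(\tot)\to T$. Its fibre over $t$ is the lattice of down-closed subsets of
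$F_t$, and reindexing along $s\le t$ sends $y$ to $y\cap F_s$. Since no base
event depends on a fibre event, the computation in the fibre may lag
arbitrarily far behind the computation in the base.
\end{remark}

\section{A counterexample of degree three}
\label{sec:counter}

By Corollary~\ref{cor:degree}, degree three allows a node to have two children
over a chain, or one child over a poset of width two. We use both kinds of node
(\S\ref{sub:stack}), and show that together they force arbitrarily many colours
(\S\ref{sub:force}).

\subsection{The tree of stacks}
\label{sub:stack}

\begin{definition}
\label{def:B}
We generate a tree $T$ and its fibres from the root. There are \emph{choice
nodes} and \emph{fork nodes}. The fibre of a choice node is a chain
$v_1<\dots<v_n$, called its \emph{stack}, and the node also has a \emph{cursor}
$i\in\{0,\dots,n\}$. The root is a choice node with $n=i=0$.

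A choice node with stack $v_1<\dots<v_n$ and cursor $i$ has the following
children.
\begin{itemize}
\item If $i>0$, a choice node with the same stack and cursor $i-1$.
\item A fork node. Its fibre is the stack together with a fresh element $v$,
which is above $v_1,\dots,v_i$ and incomparable with $v_{i+1},\dots,v_n$.
\end{itemize}
This fork node has a single child, a choice node with stack
$v_1<\dots<v_i<v$ and cursor $i+1$. Different fork nodes use different fresh
elements. We write $\B$ for the total event structure.
\end{definition}

Along an edge of $T$ the fibre stays the same, gains a fresh maximal element,
or loses an up-closed set. Lost elements never return. So the fibres form a
$T$-indexed poset and $\B$ is well defined.

We write stacks as words, from bottom to top. If the cursor splits the stack as
$\alpha\gamma$, then the fibres before, at and after the fork are
\[
\alpha\gamma
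\quad\subseteq\quad
\alpha\,(\gamma\parallel v)
\quad\supseteq\quad
\alpha v,
\]
where $\parallel$ means that $v$ is incomparable with the elements of $\gamma$.

\begin{lemma}
\label{lem:parameters}
The event structure $\B$ has binary conflict, degree three and dimension two.
Each of its events has at most two immediate causes.
\end{lemma}
\begin{proof}
Conflict is binary by Proposition~\ref{prop:total}. A choice node has at most
two children and its fibre is a chain. A fork node has one child and its fibre
is a union of two chains. By Corollary~\ref{cor:degree} the degree is at most
three. It is attained at $\langle t,\varnothing\rangle$, for any choice node
$t$ with positive cursor.

A consistent antichain lies in some $P_t$, so it contains at most one base
event and at most two fibre events. If it contains two fibre events, then $t$
is a fork node and one of them is born at $t$. That event is above every base
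event in $P_t$, so the antichain contains no base event. Hence the dimension is
at most two. It equals two because $v$ is concurrent with the elements of
$\gamma$ above.

A base event has at most one immediate cause. Every event strictly below the
fresh element $v$ of Definition~\ref{def:B} is below or equal to $\beta(v)$ or,
if $i>0$, to $v_i$. So $v$ has at most two.
\end{proof}

\subsection{Forcing colours}
\label{sub:force}

Fix a weak $K$-colouring $\Lambda$ of $\B$. A \emph{position} is a pair
$(t,\lambda)$, where $t$ is a choice node whose cursor equals the length of its
stack and $\lambda\in\Lambda$ has domain $P_t$. The root with the empty
function is a position, since $\Lambda$ is nonempty and closed under
restriction.

\begin{lemma}[Replacement]
\label{lem:replace}
Let $(t,\lambda)$ be a position with stack $\alpha\gamma$. There is a position
$(t',\lambda')$ with stack $\alpha v$ such that $\lambda'$ agrees with
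$\lambda$ on $\alpha$ and $\lambda'(v)\notin\lambda(\gamma)$. The node $t'$ is
reached from $t$ in $|\gamma|+2$ steps.
\end{lemma}
\begin{proof}
Starting from $t$, lower the cursor $|\gamma|$ times. Let $u$ be the fork child
of the node reached, $v$ its fresh element, and $t'$ the child of $u$. We have
configurations
\[
P_t\quad\subseteq\quad P_u\quad\supseteq\quad
\langle u,\alpha v\rangle\quad\subseteq\quad P_{t'}.
\]
Extend $\lambda$ to $\mu\in\Lambda$ on $P_u$. The event $v$ is concurrent with
every element of $\gamma$, so separation gives
$\mu(v)\notin\mu(\gamma)=\lambda(\gamma)$. Restrict $\mu$ to
$\langle u,\alpha v\rangle$, and extend the result to $\lambda'\in\Lambda$ on
$P_{t'}$. Then $\lambda'$ agrees with $\mu$ on $\alpha v$, as required.
\end{proof}

We call the passage from $(t,\lambda)$ to $(t',\lambda')$ a \emph{replacement}
of $\gamma$. The word $\gamma$ may be empty.

\begin{lemma}[Doubling]
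\label{lem:double}
Let $k\ge0$ and let $(t,\lambda)$ be a position with stack $\alpha$. At most
$2^k-1$ replacements lead to a position $(t',\lambda')$ with a stack
$\alpha\gamma$, such that $\lambda'$ agrees with $\lambda$ on $\alpha$ and
takes at least $k$ values on $\gamma$.
\end{lemma}
\begin{proof}
For $k=0$ we stay at $(t,\lambda)$. Assume the statement for $k$, for all
positions. Apply it once to reach a stack $\alpha\gamma_1$, and again to reach
a stack $\alpha\gamma_1\gamma_2$. The second application does not change the
colours on $\alpha\gamma_1$. Let $K_1$ and $K_2$ be the sets of colours on
$\gamma_1$ and $\gamma_2$. Each has at least $k$ elements.

If $K_1\ne K_2$ then $K_1\cup K_2$ has at least $k+1$ elements, and we take
$\gamma=\gamma_1\gamma_2$. If $K_1=K_2$ we replace $\gamma_2$, using
Lemma~\ref{lem:replace}. The new stack is $\alpha\gamma_1v$. The colours on
$\alpha\gamma_1$ are unchanged, and the colour of $v$ is not in $K_2=K_1$. So
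we take $\gamma=\gamma_1v$. In all we have used at most
$2(2^k-1)+1=2^{k+1}-1$ replacements.
\end{proof}

\begin{theorem}[Failure in degree three]
\label{thm:main}
The event structure $\B$ has binary conflict, degree three, dimension two, and
at most two immediate causes per event. It has no weak colouring with finitely
many colours. In particular it has no finite nice labelling.
\end{theorem}
\begin{proof}
The first sentence is Lemma~\ref{lem:parameters}. If $\B$ has a weak
$K$-colouring, Lemma~\ref{lem:double} applied at the root shows that $K$ has at
least $k$ elements for every $k$. A nice labelling is a colouring, and so gives
a weak colouring with the same labels.
\end{proof}

Theorem~\ref{thm:weak} extends this to every presentation of the same
behaviour.

\begin{corollary}
Let $S$ be an event structure that is the domain of a Street cover of $\B$, is
hhp-bisimilar to $\B$, or merely hhp-simulates $\B$. Then $S$ has no finite
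colouring, and hence no finite nice labelling.
\end{corollary}

Here $S$ may have any degree, and its conflict need not be binary. The proof
also gives finite examples, with a rate of growth.

\begin{corollary}
\label{cor:finite}
For every $k\ge1$ there is a finite event structure with binary conflict,
degree at most three and height less than $6\cdot2^k$, every nice labelling of
which uses at least $k$ labels.
\end{corollary}
\begin{proof}
Put $N=2^k-1$. Consider at most $N$ replacements starting at the root. Each
creates one fibre event, so together they discard at most $N$. By
Lemma~\ref{lem:replace} they take at most $3N$ steps in $T$.

Cut $T$ off at depth $3N$ and form the total event structure of what remains.
It is finite, and has degree at most three by Corollary~\ref{cor:degree}. The
proof of Lemma~\ref{lem:double} from the root takes place inside it, so $k$
labels are needed. Each $P_t$ has at most $3N$ base events and at most $3N$
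fibre events, which bounds the height by $6N$.
\end{proof}

\section{A characterization of the classes with finite labellings}
\label{sec:class}

We now show that no parameter in Theorem~\ref{thm:main} can be lowered. The
case that needs a new argument is that of a single immediate cause.

\subsection{Tree-like event structures}

An event structure is \emph{tree-like} if every event has at most one immediate
cause. Each set $[e]$ is then a chain. Santocanale \cite{San} treats degree
three, with the optimal number of labels. The following argument gives a larger
bound but applies in every degree.

\begin{theorem}
\label{thm:tree}
A tree-like event structure of degree at most $d$, where $d\ge2$, has a nice
labelling with at most $3^{2d-3}$ labels.
\end{theorem}
\begin{proof}
A \emph{split} is a pair $\{g,g'\}$ of distinct events with $[g)=[g')$. Its
\emph{depth} is the size of $[g)$. We say that an event $e$ \emph{lies in} this
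split, \emph{on the side of} $g$, if $g\le e$ and $[e)$ enables $g'$. Since
$[e]$ is a chain, $e$ cannot lie on both sides. Note that $g$ itself lies in
the split. We make three observations.

(1) \emph{An event $e$ lies in at most $d-1$ splits.} With the notation above,
$g'$ is enabled by $[e)$ and differs from $e$, which is also enabled by $[e)$.
Moreover $g'$ determines the split, because $g$ is the only element of the
chain $[e]$ with $[g)=[g')$.

(2) \emph{If $e$ lies in $\{g,g'\}$ on the side of $g$, and $g\le e_0\le e$,
then so does $e_0$.} Indeed $[g')=[g)\subseteq[e_0)\subseteq[e)$. So
$[e_0)\cup\{g'\}$ is down-closed and contained in the configuration
$[e)\cup\{g'\}$, and $g'\notin[e_0)$.

(3) \emph{Distinct events $e,f$ enabled by the same configuration $x$ lie on
opposite sides of some split.} The events $e$ and $f$ are incomparable. Let $g$
be the least element of $[e]\setminus[f]$, and $g'$ the least element of
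$[f]\setminus[e]$. Then $[g)=[e]\cap[f]=[g')$, so $\{g,g'\}$ is a split. The
set $[e)\cup\{g'\}$ is down-closed and contained in the configuration
$x\cup\{f\}$, and $g'\notin[e)$. Hence $e$ lies in the split on the side of
$g$. Symmetrically, $f$ lies in it on the side of $g'$.

Say that two splits \emph{meet} if some event lies in both. Suppose $e$ lies in
$\varphi=\{g,g'\}$ on the side of $g$, and in another split $\psi$ on the side
of $h$, where the depth of $\psi$ is at most that of $\varphi$. Then
$h\le g\le e$, so $g$ lies in $\psi$ by (2). By (1), each of $g$ and $g'$ lies
in at most $d-2$ splits other than $\varphi$. Thus $\varphi$ meets at most
$2d-4$ other splits of smaller or equal depth.

There are finitely many splits of each depth, because the degree is finite.
Taking them in order of depth, we can greedily give each split a
\emph{register} in $\{1,\dots,2d-3\}$ so that distinct splits that meet have
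different registers. Also name the two sides of each split $0$ and $1$.

Label an event $e$ by the partial function from registers to $\{0,1\}$ which,
for each split that $e$ lies in, sends the register of that split to the side
of $e$. This is well defined, since the splits that $e$ lies in have different
registers. There are $3^{2d-3}$ partial functions. By (3), the labels of two
events enabled together differ at some register.
\end{proof}

\subsection{The characterization}

We use one published result: every event structure with binary conflict and
degree at most two has a nice labelling with two labels \cite{ABCR}.

\begin{theorem}
\label{thm:classification}
Let $d,n,c\ge1$. Consider the event structures with binary conflict, degree at
most $d$, dimension at most $n$, and at most $c$ immediate causes per event.
The following are equivalent.
\begin{enumerate}
\item[(a)] $d\le2$, or $n=1$, or $c=1$.
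\item[(b)] They all have nice labellings in a single finite set.
\item[(c)] Each has a weak colouring with finitely many colours.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). For $d\le2$ this is the result of \cite{ABCR}. For $c=1$
it is Theorem~\ref{thm:tree}. Two immediate causes of an event are concurrent,
so the case $n=1$ reduces to the case $c=1$.

(b)$\Rightarrow$(c). A nice labelling gives a weak colouring.

(c)$\Rightarrow$(a). If (a) fails then $d\ge3$, $n\ge2$ and $c\ge2$. The class
then contains $\B$, and (c) fails by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have shown that the nice labelling conjecture holds in degree $d$ exactly
when $d\le2$, and that above this threshold two-way synchronization is enough
to defeat it. Weak colourings can succeed where colourings fail, but they have
the same threshold. The obstruction in $\B$ thus belongs to its behaviour up to
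hhp-bisimilarity, and not to the choice of an event structure representing it.

Two quantitative questions remain. In degree three, Corollary~\ref{cor:finite}
gives a lower bound logarithmic in the height, while the upper bound of
\cite{San} is linear, and we have not closed this gap. We also do not know
whether the exponential bound of Theorem~\ref{thm:tree} can be made polynomial
in the degree.

\end{document}
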